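\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lest}{\leq_{\rm st}}
\newcommand{\gest}{\geq_{\rm st}}

\title{On the Better-than-Poisson Conjecture for Networks of Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the better-than-Poisson conjecture for acyclic networks of single-server queues with Markov routing. If any two stations are joined by at most one directed path, the sources are Poisson or periodic, and the service times are constant, then the stationary waiting time at every station is stochastically smaller than in the corresponding $M/D/1$ queue. On every other acyclic graph the bound fails for some choice of parameters. The proof also covers random service times. The $M/G/1$ queue is an upper bound at every station when the upstream service times are new better than used, and, with Poisson sources, a lower bound when they are new worse than used.
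\end{abstract}

\section{Introduction}
Since \citet{Kleinrock1964}, networks of queues have been analyzed by pretending that each station receives Poisson input. \citet{BMR1997} and \citet{BPR2001} conjectured that this is conservative for regular packet traffic. In its station-by-station form, their \emph{better-than-Poisson} (or \emph{negligible jitter}) conjecture is the following.
\begin{quote}
{\bf In a network of first-come, first-served queues with constant service times, fed by Poisson or periodic sources, the delay at each station is no worse than in the $M/D/1$ queue with the same load.}
\end{quote}
The same is expected whenever service is more regular than exponential, and this expectation is built into the standard decomposition approximations \citep{Whitt1983}. Earlier results cover a single station with renewal input \citep{Miyazawa1976,DaleyRolski1984} and large deviation rates \citep{Massoulie1998}. The \emph{total} delay in a network can also be bounded by that of a product-form network \citep{Niu1981,RighterShanthikumar1992,ST1994,HBW1995}. For constant service, those bounds allow twice the $M/D/1$ mean waiting time. The closest result is the recent proof by \citet{CHW2026} of a conjecture of \citet{Niu1980}. It implies the bound on the mean waiting time at the second of two stations in tandem, when the first has constant service.

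We prove the conjecture in the usual stochastic order, at every station, for acyclic networks with Markov routing in which paths that separate do not meet again. We also show that no other acyclic graph has this property. The theorem holds for all service distributions that are new better than used, and it has a counterpart for those that are new worse than used. The networking literature also lets each flow follow its own fixed route. Our positive result covers fixed routes only when they amount to Markov routing, as in trees where flows only merge, or in the hypercube of Section 4.

The method comes from \citet{CHW2026}. They express a derivative of the waiting time through the location of a maximizer. They then control this location by deleting terms from an independent, identically distributed (IID) sequence, using a rule that leaves the unexamined terms IID. Their argument needs renewal input, which is lost after one station. We instead apply a deletion rule to the service times, and obtain an inequality that passes from the input of a station to its output.

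Section 2 introduces this inequality and states the theorem, which Section 3 proves. Section 4 gives special cases and counterexamples, and Section 5 closes with the remaining question. Two lemmas are proved in the appendix.

\section{Preliminaries}
The stations are the vertices of a finite acyclic directed graph. Each has one first-come, first-served server, an unlimited buffer, and positive IID service times. A station may have an external source, which is a stationary renewal process with positive interarrival times. A customer leaving $u$ moves along the edge $(u,v)$ with probability $p_{uv}$, taking a constant travel time, and leaves the network with the remaining probability. All sources, service times, and routing decisions are independent. The network has \emph{unique paths} if there is at most one directed path from any station to any other.

Let $\lambda_v$ be the total arrival rate at $v$ and $S_v$ a generic service time there. We ignore stations without traffic and assume $\rho_v:=\lambda_v\E[S_v]<1$. Loynes's construction, applied one station at a time, gives the steady state; see \citet{BaccelliBremaud2003} for this construction and for Palm calculus. Let $W_v$ be the stationary waiting time of a customer at $v$. Let $W_v^*$ be the stationary waiting time in the $M/G/1$ queue with arrival rate $\lambda_v$ and service time $S_v$.

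A positive random variable $X$ with finite mean is \emph{new better than used} (NBU) if
\[
 \Prob\{X>s+t\}\leq\Prob\{X>s\}\,\Prob\{X>t\},\qquad s,t\geq0.
\]
It is \emph{new better than used in expectation} (NBUE) if $\E[(X-t)^+]\leq\E[X]\,\Prob\{X>t\}$ for $t\geq0$. Reversing these inequalities defines NWU and NWUE. Constant, Erlang, and uniform variables are NBU and NBUE. Hyperexponential variables are NWU and NWUE. Exponential variables belong to all four classes.

A \emph{stream} is a stationary simple point process whose long-run rate is almost surely a constant $\lambda\in(0,\infty)$. We view it from a typical customer, who arrives at time 0, and number customers \emph{backward} in time. Thus customer $k\in\Z$ arrives at time $-\tau_k$, where $\tau_0=0$. The gaps $\tau_{k+1}-\tau_k$ are positive and stationary with mean $1/\lambda$, and $\tau_k/k\to1/\lambda$.

For a nondecreasing real sequence $x=(x_0,\ldots,x_n)$, define
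\[
 F(x):=\max_{0\leq k\leq n}\{x_k-\tau_k\},
\]
and let $J(x)$ be the \emph{largest} maximizing index. For $0\leq j<n$, let $x^{(j)}$ be the sequence obtained by deleting $x_j$ and moving the later terms down one place. Since $x_j\leq x_{j+1}$,
\begin{equation}\label{eq:deleted}
 F(x^{(j)})=\max\Big\{\max_{k\leq j}(x_k-\tau_k),\ \max_{k>j}(x_k-\tau_{k-1})\Big\}\geq F(x).
\end{equation}
We call the stream \emph{smooth} if, for all such $x$ and $j$,
\begin{equation}\label{eq:smooth}
 \Prob\{J(x)>j\}\leq\lambda\,\E\big[F(x^{(j)})-F(x)\big].
\end{equation}
We call it \emph{bursty} if the reverse inequality always holds. The left side of \eqref{eq:smooth} is the right derivative of $\E[F(x)]$ when $x_{j+1},\ldots,x_n$ are raised together. So \eqref{eq:smooth} compares an infinitesimal perturbation with the deletion of one term.

To avoid moment assumptions, we use the following identity for real random variables $X\geq Y$:
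\begin{equation}\label{eq:tails}
 \E[X-Y]=\int_{-\infty}^{\infty}\big(\Prob\{X>u\}-\Prob\{Y>u\}\big)\,du.
\end{equation}

\begin{lemma}[Infinite sequences]\label{lem:infinite}
For a smooth stream, \eqref{eq:smooth} also holds for every $j\geq0$ and every infinite nondecreasing sequence $x$ with $\limsup_k x_k/k<1/\lambda$. For a bursty stream, the reverse inequality holds.
\end{lemma}

We now show why \eqref{eq:smooth} is the property we need. Let a stream feed a station with IID service times $S_k$, independent of the stream, and let $\rho=\lambda\E[S]<1$. Put $\Xi_k:=S_1+\cdots+S_k$, with $\Xi_0=0$. The waiting time of customer 0 is $W=\sup_{k\geq0}\{\Xi_k-\tau_k\}$. Fix $w\geq0$ and take
\[
 x_k:=\max\{w,\Xi_k\},\qquad j:=\max\{k:\Xi_k\leq w\}.
\]
Then $F(x)=\max\{w,W\}$ and $\{W>w\}\subseteq\{J(x)>j\}\subseteq\{W\geq w\}$. By \eqref{eq:deleted},
\[
 F(x^{(j)})=\max\Big\{w,\ \sup_{k\geq1}(\Xi_k-\tau_{k-1})\Big\}.
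\]
This has the law of $\max\{w,W+S\}$, with $S$ independent of $W$. Let $S^e$ be an independent variable with density $\Prob\{S>u\}/\E[S]$ on $u>0$. If the stream is smooth, apply Lemma~\ref{lem:infinite} conditionally on the service times and then use \eqref{eq:tails}. This gives
\begin{equation}\label{eq:asta}
 \Prob\{W>w\}\leq\lambda\,\E\big[(W+S-w)^+-(W-w)^+\big]=\rho\,\Prob\{W+S^e>w\}.
\end{equation}
In other words, $W\lest I\cdot(W+S^e)$, where $I$ is an independent Bernoulli variable with mean $\rho$ and $\lest$ is the usual stochastic order.

By the Pollaczek--Khinchine formula, the $M/G/1$ waiting time $W^*$ is a sum of IID copies of $S^e$, and the sum has $i\geq0$ terms with probability $(1-\rho)\rho^i$. Iterating \eqref{eq:asta} $r$ times therefore gives $\Prob\{W>w\}\leq\Prob\{W^*>w\}+\rho^r$. Hence $W\lest W^*$. This iteration is classical for renewal input \citep[see][]{Miyazawa1976,DaleyRolski1984}.

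For a bursty stream we obtain $\Prob\{W\geq w\}\geq\rho\,\Prob\{W+S^e>w\}$ for all $w\geq0$. Taking limits from the right reverses \eqref{eq:asta}, and the same iteration gives $W\gest W^*$. It is therefore enough to prove that the input to each station is smooth, or bursty, in order to obtain our main result.

\begin{theorem}\label{thm:main}
Let $v$ be a station in a network with unique paths.
\begin{enumerate}
\item[(a)] If the external interarrival times are NBUE and the service times upstream of $v$ are NBU, then $W_v\lest W_v^*$.
\item[(b)] If the external interarrival times are NWUE and the service times upstream of $v$ are NWU, then $W_v\gest W_v^*$.
\end{enumerate}
\end{theorem}

The service distribution at $v$ itself is arbitrary. The same comparisons hold for the time-stationary workload, because by Tak\'acs's formula its tail is the right side of \eqref{eq:asta}.

\section{General case}
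We show that smoothness holds at the sources and is preserved by a station, by random splitting, and by merging. Each step remains valid for bursty streams, with NWUE and NWU in place of NBUE and NBU and with the comparisons reversed.

\medskip\noindent\emph{Step 1. An NBUE renewal stream is smooth.}
Delete the gap $A:=\tau_{j+1}-\tau_j$, and set
\[
 U:=\max_{k\leq j}(x_k-\tau_k),\qquad V:=\max_{k>j}(x_k-\tau_k)+A.
\]
The remaining gaps are IID and determine $(U,V)$. Hence $(U,V)$ is independent of $A$, and by \eqref{eq:deleted} the variable $\max\{U,V\}$ has the law of $F(x^{(j)})$. Also $F(x)=\max\{U,V-A\}$. With $\delta:=(V-U)^+$, it follows that
\[
 \E[F(x^{(j)})-F(x)]=\E[\min\{A,\delta\}],\qquad \Prob\{J(x)>j\}=\Prob\{A\leq\delta\}.
\]
The NBUE property says exactly that $\Prob\{A\leq t\}\leq\lambda\E[\min\{A,t\}]$ for $t\geq0$. Conditioning on $\delta$ proves \eqref{eq:smooth}.

\medskip\noindent\emph{Step 2. Express the output of a station through its input.}
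Let a stream feed a stable station with IID service times $S_k$, independent of the stream. Customer $k$ departs at time
\[
 d_k=\max_{m\geq k}\{S_k+\cdots+S_m-\tau_m\}.
\]
The output is a stream of rate $\lambda$ with $\tau'_k=d_0-d_k$. We write $F'$ and $J'$ for its versions of $F$ and $J$.

Given $x=(x_0,\ldots,x_n)$, put $x_m:=x_n$ for $m>n$. Define $h=h(x)$ by $h_{-1}:=-\infty$ and
\begin{equation}\label{eq:aux}
 h_m:=\max\{x_m,h_{m-1}\}+S_m=\max_{0\leq k\leq\min\{m,n\}}\{x_k+S_k+\cdots+S_m\},\qquad m\geq0.
\end{equation}
Thus $h$ is the departure sequence of an \emph{auxiliary queue} with arrival times $x_m$. This is the reversal familiar from production lines \citep{Muth1979}. The sequence $h$ is increasing and independent of the input stream, and $h_m/m\to\E[S]<1/\lambda$. Maximizing $x_k+S_k+\cdots+S_m-\tau_m$ over $k$ and $m$ in the two possible orders gives
\begin{equation}\label{eq:transfer}
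 F'(x)+d_0=F(h(x)).
\end{equation}

Say that customer $k$ starts a busy period of the auxiliary queue if $h_{k-1}\leq x_k$. Let $b(m)$ be the last such customer up to $m$. Then $b(m)$ is the largest maximizing $k$ in \eqref{eq:aux}, and it is nondecreasing in $m$. Hence $J'(x)=b(J(h))$. Fix $j<n$, and let
\[
 \ell:=\min\{m\geq j:h_m\leq x_{m+1}\}
\]
be the last customer of the auxiliary busy period containing $j$. Set $\ell=\infty$ if that period never ends. Since $b(m)>j$ exactly when $m>\ell$,
\begin{equation}\label{eq:events}
 \{J'(x)>j\}=\{J(h)>\ell\}.
\end{equation}

\medskip\noindent\emph{Step 3. Compare deleting a departure with deleting an arrival.}
Let $g:=h^{(\ell)}$, with $g:=h$ if $\ell=\infty$. We claim that NBU service times give
\begin{equation}\label{eq:key}
 F(g)\lest F\big(h(x^{(j)})\big).
\end{equation}
To prove this, we read $S_0,S_1,\ldots$ in order and produce new service times $R_0,R_1,\ldots$ by the following \textbf{deletion rule}.
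\begin{enumerate}
\item \emph{Copy.} Set $R_m:=S_m$ for $m<j$. Then set $m:=j$.
\item \emph{Fix a threshold.} Before reading $S_m$, compute $\delta_m:=(x_{m+1}-\max\{x_m,h_{m-1}\})^+$.
\item \emph{Keep a long service.} If $S_m>\delta_m$, set $R_m:=S_m-\delta_m$, increase $m$ by one, and return to item 2.
\item \emph{Delete the first short service.} If $S_m\leq\delta_m$, discard $S_m$ and set $R_i:=S_{i+1}$ for all $i\geq m$.
\end{enumerate}
Since $S_m>0$, the condition $S_m\leq\delta_m$ is equivalent to $h_m\leq x_{m+1}$. So the rule discards $S_\ell$ if $\ell<\infty$, and discards nothing otherwise.

We next check that, with $g_{-1}:=-\infty$,
\begin{equation}\label{eq:grec}
 g_m=\max\{x^{(j)}_m,g_{m-1}\}+R_m,\qquad m\geq0.
\end{equation}
For $m<j$ this is the recursion \eqref{eq:aux} at index $m$. For $m>\ell$ it is that recursion at index $m+1$. For $j\leq m\leq\ell$ we have $g_{m-1}=h_{m-1}$ and $x^{(j)}_m=x_{m+1}$, so
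\[
 \max\{x^{(j)}_m,g_{m-1}\}=\max\{x_m,h_{m-1}\}+\delta_m.
\]
If $m<\ell$, adding $R_m=S_m-\delta_m$ gives $h_m=g_m$. If $m=\ell$, the displayed quantity equals $x_{\ell+1}$, and adding $R_\ell=S_{\ell+1}$ gives $h_{\ell+1}=g_\ell$. This proves \eqref{eq:grec}.

Now condition on all the service times read in producing $R_0,\ldots,R_{m-1}$. The unread ones are still IID. If $m<j$, or if the deletion has already occurred, $R_m$ has the law of $S$. Otherwise $\delta_m$ is known, and for $u\geq0$ the conditional probability that $R_m>u$ is
\begin{equation}\label{eq:nbu}
 \bar G(\delta_m+u)+\big(1-\bar G(\delta_m)\big)\bar G(u)\leq\bar G(u),\qquad\text{where }\bar G(u):=\Prob\{S>u\}.
\end{equation}
The inequality is the NBU property. The standard sequential quantile coupling \citep[Section 6.B]{ShakedShanthikumar2007} therefore places $(R_m)$ term by term below an IID sequence with the law of $S$.

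By \eqref{eq:grec}, $g$ is the same nondecreasing function of $(R_m)$ as $h(x^{(j)})$ is of $(S_m)$. Both sequences are independent of the input stream, and $F$ is nondecreasing in each term. This proves \eqref{eq:key}. For NWU service times, \eqref{eq:nbu} and \eqref{eq:key} are both reversed.

\medskip\noindent\emph{Step 4. A station with NBU service preserves smoothness.}
By \eqref{eq:deleted} and \eqref{eq:transfer}, both variables in \eqref{eq:key} are at least $F(h)$. If the input is smooth, then
\begin{align*}
 \lambda\,\E[F'(x^{(j)})-F'(x)]
 &=\lambda\,\E\big[F(h(x^{(j)}))-F(h)\big]\\
 &\geq\lambda\,\E[F(g)-F(h)]\\
 &\geq\Prob\{J(h)>\ell\}=\Prob\{J'(x)>j\}.
\end{align*}
The first line is \eqref{eq:transfer}, and the second follows from \eqref{eq:tails} and \eqref{eq:key}. For the third, condition on the service times, which fixes $h$ and $\ell$. If $\ell<\infty$, apply Lemma~\ref{lem:infinite}. If $\ell=\infty$, both sides vanish. The last equality is \eqref{eq:events}. Hence the output is smooth.

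\medskip\noindent\emph{Step 5. Random splitting preserves smoothness.}
Keep each customer of a smooth stream independently with probability $p>0$, and let primes now refer to the retained stream. Its rate is $p\lambda$, and $\tau'_k=\tau_{\Gamma_0+\cdots+\Gamma_{k-1}}$, where the $\Gamma_k$ are IID with $\Prob\{\Gamma_k=i\}=p(1-p)^{i-1}$ for $i\geq1$.

Let $y[i]$ be the sequence in which $x_j$ is repeated $i$ times and each other $x_k$ is repeated $\Gamma_k$ times. Put $f_i:=\E[F(y[i])]$. Let $\pi_i$ be the probability that $J(y[i])$ lies beyond the $i$ copies of $x_j$. For $i\geq1$, deleting the last of these copies turns $y[i]$ into $y[i-1]$. Applying \eqref{eq:smooth} conditionally on the $\Gamma_k$ thus gives $\pi_i\leq\lambda(f_{i-1}-f_i)$.

Only the first of several equal terms can be a maximizer. Hence $\E[F'(x)]=\E[f_{\Gamma_j}]$ and $\Prob\{J'(x)>j\}=\E[\pi_{\Gamma_j}]$. The variables $\Gamma_k$ with $k\neq j$ are IID, so $\E[F'(x^{(j)})]=f_0$. Using $\Prob\{\Gamma_j=i\}=p\,\Prob\{\Gamma_j\geq i\}$, we obtain
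\[
 \Prob\{J'(x)>j\}\leq p\lambda\sum_{i\geq1}\Prob\{\Gamma_j\geq i\}(f_{i-1}-f_i)
 =p\lambda\,\E[F'(x^{(j)})-F'(x)].
\]

\medskip\noindent\emph{Step 6. Merging independent streams preserves smoothness.}
Merging adds counts, so we restate \eqref{eq:smooth} in terms of counts. Let $N$ be the time-stationary counting process of the time-reversed stream, defined on the whole real line with $N(0)=0$. Let $\Pi$ be an independent Poisson process of the same rate.

\begin{lemma}[Counting form]\label{lem:count}
A stream is smooth if and only if
\begin{equation}\label{eq:count}
 \E\Big[\max_k\big\{N(x_k+t\ind_{k>j})-z_k\big\}\Big]
 \leq\E\Big[\max_k\big\{N(x_k)+\Pi(t)\ind_{k>j}-z_k\big\}\Big]
\end{equation}
for all $x_0\leq\cdots\leq x_n$, all integers $z_0,\ldots,z_n$, all $0\leq j<n$, and all $t\geq0$. It is bursty if and only if the reverse inequality always holds.
\end{lemma}

Let $N=N_1+N_2$ be the sum of two independent smooth streams. They almost surely have no common point, so $N$ is again a stream. On the left side of \eqref{eq:count}, condition on $N_2$ and absorb its values into the integers $z_k$. Lemma~\ref{lem:count} then lets us replace $N_1(x_k+t\ind_{k>j})$ by $N_1(x_k)+\Pi_1(t)\ind_{k>j}$ without decreasing the expectation. Next condition on $N_1$ and $\Pi_1$, and make the same replacement for $N_2$. Since $\Pi_1+\Pi_2$ is a Poisson process with the total rate, $N$ satisfies \eqref{eq:count}.

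\medskip\noindent\emph{Step 7. Induct over the network.}
Take $v$ and the stations upstream of it in an order compatible with the edges. The input to a station $u$ consists of its external source and one stream from each immediate predecessor. The source is smooth by Step 1. Each other stream is smooth by the induction hypothesis and Steps 4 and 5, since a constant travel time does not change the law of a stream.

The stream from a predecessor $u'$ depends only on the sources, service times, and routing decisions at $u'$ and upstream of $u'$. For two different predecessors these sets of stations are disjoint, because a common station would have two paths to $u$. The streams entering $u$ are therefore independent, and their sum is smooth by Step 6.

So the input to $v$ is smooth in case (a), and by the reversed argument it is bursty in case (b). It is also independent of the service times at $v$. Theorem~\ref{thm:main} now follows from the reduction in Section 2.

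\section{Special cases and counterexamples}
A line of stations has unique paths, so Theorem~\ref{thm:main} gives bounds that do not depend on a station's position in the line.

\begin{corollary}[Tandem queues]\label{cor:tandem}
In a stable tandem line of any length, with Poisson arrivals of rate $\lambda$ and NBU service times, every station $v$ satisfies
\begin{equation}\label{eq:pk}
 \E[W_v]\leq\frac{\lambda\E[S_v^2]}{2(1-\rho_v)}.
\end{equation}
The number of departures from $v$ in an interval of length $t$ is smaller in convex order than a Poisson variable with mean $\lambda t$. For NWU service times both comparisons are reversed.
\end{corollary}

The second assertion follows from \eqref{eq:count} with $n=1$, $x_0=x_1=0$, and $z_0=0$. This gives $\E[(N(t)-z)^+]\leq\E[(\Pi(t)-z)^+]$ for every integer $z$, and the two means are equal.

Next consider the model of \citet{ST1994}. Each vertex of the $d$-dimensional hypercube generates packets as a Poisson process of rate $\lambda$. A packet's destination differs from its origin in each coordinate independently with probability $p$. The packet corrects these coordinates in increasing order, and each directed link transmits one packet per unit time. Every link has load $\rho=\lambda p<1$. They proved that the mean delay is at most $dp\,(1+\rho/(1-\rho))$. Theorem~\ref{thm:main} halves the waiting term.

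\begin{corollary}[Hypercube routing]\label{cor:cube}
The waiting time at every link is stochastically smaller than in the $M/D/1$ queue with unit service time and load $\rho$. The mean delay of a packet is at most
\[
 dp\Big(1+\frac{\rho}{2(1-\rho)}\Big).
\]
\end{corollary}

To see this, take the links as stations. Their external sources are independent Poisson processes. After crossing dimension $i$, a packet next crosses dimension $k>i$ with probability $p(1-p)^{k-i-1}$, whatever its past, so the routing is Markov. A path between two links is determined by its endpoints, because dimensions are crossed in increasing order. Theorem~\ref{thm:main} therefore applies. The bound on the mean follows from Little's law, since a packet crosses $dp$ links on average.

The assumption of unique paths cannot be weakened.

\begin{proposition}[Paths that meet again]\label{prop:fail}
Suppose an acyclic graph has two directed paths with the same endpoints. Then there is a stable network on this graph, with Poisson input and constant service times, in which $\E[W_v]>\E[W_v^*]$ for some station $v$.
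\end{proposition}

\begin{proof}
By shortening the two paths, we may assume that they run from $u$ to $v$ and have no other station in common. Give $u$ a Poisson source of rate $\lambda<1$ and service time 1. Give every other station service time $1/4$ and no source. Send each departure from $u$ along either path with probability $1/2$.

Departures from $u$ are at least one unit apart, so nobody waits between $u$ and $v$. Choose the travel times so that one path takes exactly one unit longer than the other. A fraction $\lambda$ of the customers leave $u$ exactly one unit after their predecessor. With probability $1/4$, the predecessor takes the slow path and the customer takes the fast one. They then reach $v$ together, and one of them waits at least $1/4$. Such pairs are disjoint, so
\[
 \E[W_v]\geq\frac{\lambda}{16},\qquad\text{whereas}\qquad
 \E[W_v^*]=\frac{\lambda/16}{2(1-\lambda/4)}<\frac{\lambda}{24}.\qedhere
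\]
\end{proof}

Nor can the NBU assumption be replaced by a small coefficient of variation. Take two stations in tandem with Poisson input of rate $\lambda<1$. Let the second have constant service time $c<1$. Let the first have service time $c/2$ with probability $\theta$ and 1 otherwise, so that its squared coefficient of variation is at most $\theta/(1-\theta)$. With probability $\rho_1\theta$, a customer leaves station 1 exactly $c/2$ after its predecessor, and then waits at least $c/2$ at station 2. Hence $\E[W_2]\geq\lambda\theta(1-\theta)c/2$. For any $\theta\in(0,1)$, this exceeds $\E[W_2^*]=\lambda c^2/(2(1-\lambda c))$ when $c$ is small.

\section{Conclusion}
Under Markov routing, the better-than-Poisson bound holds for all parameters on an acyclic graph exactly when the graph has unique paths. On these graphs it holds in the usual stochastic order and for all NBU service times, and it is reversed for NWU service times. We have not settled the version in which a customer's next station depends on the flow it belongs to. There the routing decisions depend on the order in which the flows were merged, and Step 5 does not apply.

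\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
Since $x_k-\tau_k\to-\infty$, both $F(x)$ and $J(x)$ are almost surely finite. For finite or infinite $x$, define
\[
 \widetilde F(x):=\max\Big\{\max_{k\leq j}(x_k-\tau_{k+1}),\ \max_{k>j}(x_k-\tau_k)\Big\}.
\]
Then $0\leq F(x)-\widetilde F(x)\leq\tau_{j+1}$. The sequence $(\tau_{k+1}-\tau_1)$ has the law of $(\tau_k)$. So by \eqref{eq:deleted}, $F(x^{(j)})$ has the law of $\widetilde F(x)+\tau_1$. Apply \eqref{eq:tails} to the three pairs $(F(x^{(j)}),F(x))$, $(\widetilde F(x)+\tau_1,\widetilde F(x))$, and $(F(x),\widetilde F(x))$. This gives
\begin{equation}\label{eq:bounded}
 \E[F(x^{(j)})-F(x)]=\frac1\lambda-\E[F(x)-\widetilde F(x)].
\end{equation}
Now truncate an infinite $x$ after index $n$. Almost surely, the values of $F$, $\widetilde F$, and $J$ are unchanged for all large $n$. By \eqref{eq:bounded} and dominated convergence, both sides of \eqref{eq:smooth} converge to their values for $x$.
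\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We first show that, for finitely many reals $x_k$ and integers $z_k$,
\begin{equation}\label{eq:dual}
 \E\Big[\max_k\{N(x_k)-z_k\}\Big]=\lambda\,\E\Big[\max_k\{x_k-\tau_{z_k}\}\Big].
\end{equation}
By stationarity, subtracting $(x_0,z_0)$ from every pair $(x_k,z_k)$ changes both sides by $z_0-\lambda x_0$. So we may assume $x_0=z_0=0$. Label the points of $N$ as $\cdots<t_0\leq0<t_1<\cdots$, so that $N(s)\geq m$ exactly when $t_m\leq s$. The maximum on the left is a nonnegative integer. It equals the number of points $t_m>0$ such that $t_{m+z_k}\leq x_k$ for some $k$. By Campbell's formula its mean is
\[
 \lambda\int_0^\infty\Prob\{s+\tau_{z_k}\leq x_k\text{ for some }k\}\,ds,
\]
which is the right side of \eqref{eq:dual}.

Fix $x$, $z$, and $j$ as in the lemma. For $t\geq0$ and $i\in\Z$, put
\[
 \varphi(t,i):=\E\Big[\max_k\big\{N(x_k+t\ind_{k>j})+i\ind_{k>j}-z_k\big\}\Big].
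\]
Then \eqref{eq:count} reads $\varphi(t,0)\leq\E[\varphi(0,\Pi(t))]$. The function $\varphi$ is 1-Lipschitz in $i$. By \eqref{eq:dual}, it is convex and $\lambda$-Lipschitz in $t$. Write $\partial^+$ for its right derivative in $t$, and consider the condition
\begin{equation}\label{eq:gen}
 \partial^+\varphi(0,0)\leq\lambda\big(\varphi(0,1)-\varphi(0,0)\big)\qquad\text{for all }x,z,j.
\end{equation}

Differentiating \eqref{eq:count} at $t=0$ gives \eqref{eq:gen}. Conversely, apply \eqref{eq:gen} with $(x_k+r,z_k-i)$ in place of $(x_k,z_k)$ for $k>j$. This gives $\partial^+\varphi(r,i)\leq\lambda(\varphi(r,i+1)-\varphi(r,i))$ for all $r\geq0$ and $i\in\Z$. The continuous function $r\mapsto\E[\varphi(r,\Pi(t-r))]$ then has a nonpositive right derivative on $[0,t)$; the Lipschitz bounds justify differentiating term by term. Comparing $r=t$ with $r=0$ gives \eqref{eq:count}. So \eqref{eq:count} is equivalent to \eqref{eq:gen}.

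It remains to compare \eqref{eq:gen} with \eqref{eq:smooth}. Set
\[
 U:=\max_{k\leq j}(x_k-\tau_{z_k}),\qquad
 V:=\max_{k>j}(x_k-\tau_{z_k}),\qquad
 \widehat V:=\max_{k>j}(x_k-\tau_{z_k-1})\geq V.
\]
By \eqref{eq:dual}, the inequality in \eqref{eq:gen} is
\begin{equation}\label{eq:palm}
 \Prob\{V\geq U\}\leq\lambda\,\E\big[\max\{U,\widehat V\}-\max\{U,V\}\big].
\end{equation}
For $z_k=k$ this is \eqref{eq:smooth}.

We reduce a general $z$ to this case. Let $z^*:=\min_{k>j}z_k$. If $k\leq j$ and $z_k\geq z^*$, then $x_k-\tau_{z_k}\leq V$, because $x$ and $\tau$ are nondecreasing. Dropping all such indices from $U$ changes neither side of \eqref{eq:palm}. If no index $k\leq j$ remains, both sides equal 1, since $\E[\widehat V-V]=1/\lambda$ by stationarity.

Otherwise, shift the remaining $z_k$, and $z^*$ with them, so that their minimum is 0. By stationarity this also changes neither side. Using only the remaining indices, define
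\[
 y_m:=\max\{x_k:z_k\leq m\},\qquad 0\leq m\leq\max_k z_k.
\]
For $m<z^*$ this maximum is attained at an index $k\leq j$. For $m\geq z^*$ it is attained at an index $k>j$. Since $\tau$ is increasing,
\[
 U=\max_{m<z^*}(y_m-\tau_m),\qquad
 V=\max_{m\geq z^*}(y_m-\tau_m),\qquad
 \widehat V=\max_{m\geq z^*}(y_m-\tau_{m-1}).
\]
So \eqref{eq:palm} is exactly \eqref{eq:smooth} for the nondecreasing sequence $y$ and the index $z^*-1$. The same equivalences hold with \eqref{eq:smooth}, \eqref{eq:count}, \eqref{eq:gen}, and \eqref{eq:palm} all reversed.
\end{proof}

\end{document}
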